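# Exact decay laws for drumhead surface states under diagonal disorder in nodal loop semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found that diagonal disorder of strength $W$ makes the drumhead states of a Weyl nodal loop semimetal decay algebraically, with a parameter-dependent exponent, until they delocalize at a critical disorder $W_c$. For the same lattice model we prove four statements about the disorder-averaged spectral weight at depth $z$. *(i)* Near zero energy it is asymptotic to $\mathcal A/z^2$ for $1\ll z\ll(W\ln W)^{-2}$, with an explicit amplitude $\mathcal A$. *(ii)* At energies of order $W$ it decays as $z^{-3}$. *(iii)* An inverse-square upper bound holds out to depths $e^{c/W}$. *(iv)* For every $W>0$, the density of states near zero energy stays bounded below arbitrarily far from the surface. The algebraic decay therefore ends at a depth that is exponentially large at weak disorder but always finite.

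## I. Introduction

In a gapped topological phase, the gap keeps boundary states from leaking into the bulk. A topological semimetal has no such barrier. In a Weyl nodal loop (WNL) semimetal, two bands cross along a closed curve, the bulk density of states (DOS) vanishes as $|E|$, and the surface carries a flat band of "drumhead" states [1]. Each of these decays exponentially, over a length that diverges at the nodal line.

Diagonal disorder breaks the chiral symmetry that pins this band to zero energy. For box-distributed disorder, Gonçalves *et al.* [2] reported a semimetal-to-metal transition at $W_c\approx2.6$. Silva *et al.* [3] then studied the surface numerically. They found a broadened flat band and a probability decaying as $z^{-\nu}$, which they attributed to the mixing of clean drumhead states. Their example gave $\nu\approx1.8$, and the fitted exponent varied with the hoppings and the disorder. They concluded that zero-energy surface states remain square integrable up to $W_c$.

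The bulk transition is disputed. Disorder is marginally relevant at a nodal line [4], and the self-consistent Born approximation gives a scattering rate $e^{-\mathrm{const}/W^2}$ at any $W$. A recent review [5] notes the conflict with Ref. [2]. Later numerics found an immediate instability for chiral disorder, but retained a finite $W_c$ for diagonal disorder [6]. On the rigorous side, the argument of Wegner, Jeske, and Hislop and Müller [7] makes the bulk DOS positive. Here it requires cubes of side $W^{-2}$ and gives a lower bound $e^{-CW^{-6}}$. We know of no derivation of the decay exponents at finite disorder, and no proof that semimetallic behavior survives to exponentially small energies in this model.

Here we supply both. There are two exponents, 2 near zero energy and 3 inside the broadened band, and neither depends on the hoppings. The inverse-square envelope ends at a depth $z_*$ that obeys, for $W\le1$,
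$$
c\,W^{-1}\le\ln z_*\le C\,W^{-5/2}.\tag{1}
$$
We also obtain exponentially small upper and lower bounds on the low-energy bulk spectral weight.

Section II defines the model and lists the tools. Section III contains the statements and proofs, and Sec. IV discusses their meaning and limits.

## II. Model and Methods

We use the cubic-lattice Hamiltonian $H=H_0+V$ of Refs. [2,3], with
$$
H_0(\mathbf k)=(\cos k_z-b)\,\tau_x+t_2\sin k_z\,\tau_y,\qquad b(\mathbf k_\parallel)=m-t_x\cos k_x-t_y\cos k_y .
$$
A site $x=(\mathbf r,\alpha)$ consists of a cell and a sublattice $\alpha=1,2$, and $e_x$ is its basis vector. The potential $V$ is diagonal, with independent entries $v_x$ uniform in $[-W/2,W/2]$.

We assume that $0<t_2<1$, that $-1<\min b<1<\max b$, and that $\nabla b\ne0$ where $b=1$. The values $t_x=1.1$, $t_y=0.9$, $m=2.12$, $t_2=0.8$ of Ref. [3] qualify. Positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on these four parameters unless stated otherwise.

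The lower off-diagonal element of $H_0(\mathbf k)$ is $d_0=\cos k_z-b+it_2\sin k_z$. It obeys
$$
|d_0|^2\asymp(1-b)^2+k_z^2\qquad(|k_z|\le\pi),\tag{2}
$$
so the nodal line is $b=1$, $k_z=0$. We define
$$
\mathcal A=\frac{t_2}{8\pi^2}\oint_{b=1}\frac{dl}{|\nabla b|},\qquad \ell(\eta)=\ln(2+1/\eta).
$$

Unless stated otherwise, the system occupies the half-space $z\ge1$. Our observable is
$$
\mu_{z,\alpha}(I)=\mathbb E\,\langle e_x,1_I(H)\,e_x\rangle ,
$$
where $x$ lies in layer $z$ and sublattice $\alpha$, and $\mathbb E$ is the disorder average. This is the layer probability $\Psi^2(z,\alpha)$ of Ref. [3], summed over states with energy in $I$, averaged, and taken per unit area. Its density in energy is the layer DOS $\rho_{z,\alpha}(E)$.

For random vectors we write $\|f\|_{\rm av}^2=\mathbb E\|f\|^2$. If the operator $X$ and the vector $f$ are deterministic, independence gives
$$
\|XVf\|_{\rm av}^2=\frac{W^2}{12}\sum_y|f(y)|^2\,\|Xe_y\|^2 .\tag{3}
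$$
For functions of finitely many $v_y$, we use the Efron–Stein and Poincaré inequalities [8],
$$
\operatorname{Var}f\le\sum_y\mathbb E\operatorname{Var}_yf\le\frac{W^2}{\pi^2}\sum_y\mathbb E\,|\partial f/\partial v_y|^2 .\tag{4}
$$
Here $\operatorname{Var}_y$ is the variance over $v_y$ alone, and the second inequality requires smooth $f$. We also use concentration on the cube [8]: if $\mathbb P(\mathcal S)\ge1/2$, then in Euclidean distance
$$
\mathbb P\big(\operatorname{dist}(v,\mathcal S)\ge r\big)\le e^{-\pi r^2/W^2}.\tag{5}
$$

Several ideas are borrowed. Theorem 1 follows the level-counting strategy of Ref. [7], with its boundary estimate replaced by a wave packet of the Knapp type from harmonic analysis. Theorem 2 applies the Poincaré inequality to a resolvent, as Black, Drogin and Hernández do for the Anderson model [9]. Its treatment of disordered Bloch waves is modeled on corrector estimates in stochastic homogenization [10].

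## III. Results

### A. Clean system

At fixed $\mathbf k_\parallel$, the half-space operator $H_0$ reduces to a chain,
$$
h_b=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad D=t_+S^\dagger+t_-S-b .
$$
Here $t_\pm=(1\pm t_2)/2$, and $(S\psi)(z)=\psi(z-1)$ with $\psi(0)=0$. Let $\lambda,\lambda'$ solve $t_+\lambda^2-b\lambda+t_-=0$, with $|\lambda'|\le|\lambda|$. Their product is $\beta=t_-/t_+<1$, so $|\lambda'|\le\sqrt\beta$. Since $S^\dagger S=1$,
$$
D=t_+(S^\dagger-\lambda)(1-\lambda'S),\tag{6}
$$
and the last factor is invertible.

A zero mode therefore exists exactly when $|\lambda|<1$, that is, when $b<1$. It lives on sublattice 1, with normalized amplitude $\phi(z)\propto(\lambda^z-\lambda'^z)/(\lambda-\lambda')$. Away from the nodal line, $\phi$ decays exponentially at a uniform rate. Near it, put $\lambda=e^{-\kappa}$. Then $1-b=t_2\kappa+O(\kappa^2)$ and
$$
\phi(z)^2=2\kappa\,e^{-2\kappa z}\,[1-(\beta e^{2\kappa})^z]^2\,[1+O(\kappa)].\tag{7}
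$$
After integration along the loop, the measure $d^2k/(2\pi)^2$ becomes $2\mathcal A[1+O(\kappa)]\,d\kappa$.

Let $P$ project onto all zero modes, and let $Q=1-P$. For $x$ in layer $z$ and sublattice 1, Eq. (7) gives
$$
p(z)\equiv\|Pe_x\|^2=\int_{b<1}\frac{d^2k}{(2\pi)^2}\,\phi(z)^2=\frac{\mathcal A}{z^2}+O(z^{-3}).\tag{8}
$$
The weight of $Pe_x$ in layer $z'$ is $s(z',z)=\int_{b<1}\phi(z')^2\phi(z)^2\,d^2k/(2\pi)^2$. The integrand carries one more power of $\kappa$, so for all $z,z'\ge1$,
$$
s(z',z)\lesssim z^{-3},\qquad s(1,z)\gtrsim z^{-3}.\tag{9}
$$

We also need to control the states outside the flat band.

**Lemma.** *For every site $x$ and every $\eta>0$,*
$$
\|1(0<|H_0|\le\eta)\,e_x\|^2\lesssim\eta^2,\qquad\|(H_0-i\eta)^{-1}Qe_x\|^2\lesssim\ell(\eta).\tag{10}
$$

*Proof.* Since $S$ is an isometry, Eq. (6) gives $\|D^\dagger\psi\|\gtrsim\big|1-|\lambda|\big|\,\|\psi\|$. At $e^{ik_z}=\lambda/|\lambda|$ we have $|d_0|\le2\big|1-|\lambda|\big|$, so Eq. (2) yields $DD^\dagger\gtrsim(1-b)^2$. The operators $DD^\dagger$ and $D^\dagger D$ share their nonzero spectrum. Every nonzero energy of $h_b$ thus obeys $|E|\gtrsim|1-b|$.

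Any square-summable sequence satisfies $\sup|f|^2\le2\|f\|\,\|(S^\dagger-1)f\|$, and likewise with $S$ in place of $S^\dagger$. Apply the first form to $(1-\beta S)\psi_1$ and the second to $\psi_2$, where $\psi_\alpha$ are the sublattice components of $\psi$. Equation (6) at $b=1$ then gives
$$
\sup|\psi|^2\lesssim\|\psi\|\,\|h_1\psi\|.
$$

Now take $\psi=1(0<|h_b|\le\eta)\,e$, with $e$ a basis vector of the chain. It vanishes unless $|1-b|\lesssim\eta$, and in that case $\|h_1\psi\|\lesssim\eta\|\psi\|$. Hence $\|\psi\|^2=\langle e,\psi\rangle\lesssim\sqrt\eta\,\|\psi\|$, so $\|\psi\|^2\lesssim\eta$. The contributing momenta have area $O(\eta)$, which proves the first bound. Integrating $(E^2+\eta^2)^{-1}$ against it proves the second. ∎

### B. Disordered system

#### 1. Spectral properties

We first show that the zero-energy DOS never decays to zero with depth.

**Theorem 1.** *Let $W>0$ and $w=\min(W,1)$. For every $z\ge1$ and almost every $|E|<W/8$,*
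$$
\sum_{z\le z'\le z+C/w}\ \sum_\alpha\rho_{z',\alpha}(E)\ \ge\ W^{-1}e^{-Cw^{-5/2}} .
$$
*The bulk DOS obeys the same lower bound.*

*Proof.* Choose $\mathbf k_0$ on the nodal line, with unit tangent $\mathbf t$ and in-plane normal $\mathbf n$. For a smooth, compactly supported bump $F$, define on sublattice 1
$$
\varphi(\mathbf r)=e^{i\mathbf k_0\cdot\mathbf r}\,F(\mathbf r\cdot\mathbf n/R)\,F(\mathbf r\cdot\mathbf t/\sqrt R)\,F\big((r_z-z_0)/R\big).
$$
Both $d_0$ and $\mathbf t\cdot\nabla d_0$ vanish at $\mathbf k_0$. Taylor expansion of the envelope to second order therefore gives $\|H_0\varphi\|\lesssim\|\varphi\|/R$. Take $R=C/w$, so that $\|(H_0-E)\varphi\|<(W/4)\|\varphi\|$.

Let $B$ consist of the support of $\varphi$ and all sites coupled to it. Then $|B|\lesssim w^{-5/2}$, and we choose $z_0$ so that $B$ lies in the stated slab.

Work in a large finite box, and let $N$ count the eigenvalues of $H$ below $E$. Fix the potential outside $B$ and put $X=H_0+V1_{B^c}-E$. The $B^c$ block of $X$ is almost surely invertible. Its Schur complement $X_B$, which acts on $B$, satisfies $X_B\varphi=(H_0-E)\varphi$. So $X_B$ has an eigenvalue in $(-W/4,W/4)$.

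The number of negative eigenvalues of a Hermitian matrix is the sum of those of an invertible block and of its Schur complement. Thus, if $X+(W/4)1_B$ has $n$ negative eigenvalues, $X-(W/4)1_B$ has at least $n+1$. By monotonicity, $N\le n$ when all $v_y\ge W/4$ on $B$, and $N>n$ when all $v_y\le-W/4$ on $B$. Each event has probability $4^{-|B|}$. The indicator of $N>n$ therefore has variance at least $4^{-|B|}/2$.

Let $\Delta_y\in\{0,1\}$ be the drop in $N$ as $v_y$ runs from $-W/2$ to $W/2$. The indicator has $\operatorname{Var}_y\le\Delta_y/4$, so Eq. (4) gives
$$
\sum_{y\in B}\mathbb E\Delta_y\ge2\cdot4^{-|B|}.
$$
Integrating $\partial\operatorname{Tr}f(H)/\partial v_y=\langle e_y,f'(H)e_y\rangle$ over $v_y$ shows that the averaged local DOS at $y$ equals $\mathbb E\Delta_y/W$. The bound is independent of the box and passes to infinite volume by weak convergence. No layer contains more than $|B|$ sites of $B$, which gives the claim. The proof in the bulk is identical. ∎

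The next result shows that this zero-energy DOS carries exponentially little weight.

**Theorem 2.** *For all $W>0$, $\eta\ge0$, $z\ge1$ and both sublattices,*
$$
\mu_{z,\alpha}([-\eta,\eta])\le C\left(\eta+z^{-1}+e^{-c/W}\right)^2 .\tag{11}
$$
*In the bulk the same bound holds without the term $z^{-1}$.*

*Proof.* We control the resolvent on a torus by halving the energy scale repeatedly, and then transfer the result to the half-space. Put
$$
J=\lfloor c_0/W\rfloor,\qquad\eta_*=2^{-J},\qquad L=\eta_*^{-3},\qquad M=C_1J .
$$
We fix $C_1$ large and then $c_0$ small. Implied constants in Steps 1–3 depend on neither. The theorem is trivial if $J=0$. Otherwise $W^2M\le W^2M^2\le(C_1c_0)^2$ is as small as we wish.

On the torus of side $L$, let $H(\mathbf q)$ be $H$ with $H_0(\mathbf k)$ replaced by $H_0(\mathbf k+\mathbf q)$. In Steps 1–3, $\eta$ denotes a running scale. Define
$$
G=(H(\mathbf q)-i\eta)^{-1},\qquad n_x(\eta)=\|Ge_x\|^2=\operatorname{Im}G_{xx}/\eta .
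$$
The clean infinite-volume value is $n_0(\eta)=\int(\eta^2+|d_0|^2)^{-1}d^3k/(2\pi)^3$. By Eq. (2),
$$
n_0(\eta)\lesssim\ell(\eta),\qquad n_0(\eta)-n_0(2\eta)\lesssim1.\tag{12}
$$

We prove by induction on $j\le J$ that, for every $\mathbf q$,
$$
\mathbb P\Big(\max_xn_x(2^{-j})>M\Big)\le2j\,\eta_*^9,\qquad\mathbb E\,n_x(2^{-j})=n_0(2^{-j})+O(1).\tag{13}
$$
For $j=0$ this holds because $n_x(1)\le1$. Assume it for $j-1$ and set $\eta=2^{-j}$. The event $\mathcal G=\{\max_xn_x(2\eta)\le M\}$ fails with probability at most $\eta_*^6$. On $\mathcal G$ we have $n_x(\eta)\le4n_x(2\eta)\le4M$.

*Step 1: Bloch waves fluctuate little.* Let $\iota$ embed $\mathbb C^2$ isometrically as the spatially constant vectors, and set $g(\mathbf q)=\iota^\dagger(\mathbb EG)\iota$. Since $\operatorname{Im}g\gtrsim\eta$, the matrix $K=g^{-1}$ exists and $\|K\|\lesssim1/\eta$. Define
$$
u=G\iota K,\qquad\tilde u=G^\dagger\iota K^\dagger .
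$$
Translation invariance of $\mathbb EG$ gives $\mathbb Eu=\mathbb E\tilde u=\iota$. Write $\delta u=u-\iota$ and $\delta\tilde u=\tilde u-\iota$. From $\operatorname{Im}G=\eta G^\dagger G=\eta GG^\dagger$ we get
$$
Z\equiv-\operatorname{Im}K/\eta=1+\mathbb E\,\delta u^\dagger\delta u=1+\mathbb E\,\delta\tilde u^\dagger\delta\tilde u .
$$

Let $\varepsilon=\|Z-1\|$ and take a unit vector $a\in\mathbb C^2$. As $K$ is deterministic, $\partial(ua)/\partial v_y=-Ge_y\langle e_y,ua\rangle$. Summing Eq. (4) over the components of $ua$ gives
$$
a^\dagger(Z-1)a\le\frac{W^2}{\pi^2}\,\mathbb E\Big[\max_yn_y\,\|ua\|^2\Big]\le\frac{W^2}{\pi^2}\Big[4M(1+\varepsilon)+C\eta^{-6}\eta_*^6\Big].
$$
Outside $\mathcal G$ we used $n_y\le\eta^{-2}$ and $\|ua\|\lesssim\eta^{-2}$. It follows that $\varepsilon\lesssim W^2M$ for every $\mathbf q$.

*Step 2: the averaged propagator keeps its nodal line.* Averaging $(H-i\eta)u=\iota K$ and differentiating $K=g^{-1}$ give the exact identities
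$$
K=H_0(\mathbf q)-i\eta+\iota^\dagger\,\mathbb E\,V\delta u,\qquad
\partial_{\mathbf q}K=\partial_{\mathbf q}H_0(\mathbf q)+\mathbb E\,\delta\tilde u^\dagger(\partial_{\mathbf q}H)\,\delta u .
$$
The two corrections are $O(W\sqrt\varepsilon)$ and $O(\varepsilon)$. Both are $O(W^2M)$.

Chiral symmetry survives on average, because $\tau_z(H_0+V)\tau_z=-(H_0-V)$ and $-V$ is distributed as $V$. This implies $\tau_zK\tau_z=-K^\dagger$, so
$$
K=\begin{pmatrix}-i\eta Z_1&\bar d\\ d&-i\eta Z_2\end{pmatrix},\qquad|Z_\alpha-1|+\|d-d_0\|_{C^1}\lesssim W^2M .
$$
Thus $\operatorname{Im}g_{11}/\eta=Z_2/(\eta^2Z_1Z_2+|d|^2)$, and similarly for $g_{22}$.

Near the nodal line, use $\zeta=d_0\in\mathbb C$ and a position $\sigma$ along the line as coordinates. Let $\theta$ be a fixed smooth cutoff equal to 1 near $\zeta=0$. The map
$$
\Phi(\zeta,\sigma)=\big(\zeta+\theta(\zeta)(d-d_0),\,\sigma\big)
$$
extends by the identity to a diffeomorphism of the Brillouin zone, with Jacobian $1+O(W^2M)$. Where $\theta=1$ we have $d=d_0\circ\Phi$, and elsewhere $|d_0|\gtrsim1$. Hence $|d|=[1+O(W^2M)]\,|d_0\circ\Phi|$ everywhere. The zone average of $\operatorname{Im}g_{\alpha\alpha}/\eta$ is therefore $[1+O(W^2M)]\,n_0(\eta)$.

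The quantity $\mathbb En_x$ is the average of $\operatorname{Im}g_{\alpha\alpha}(\mathbf q+\mathbf k)/\eta$ over the $L^3$ torus momenta. Since $\|\partial_{\mathbf q}g\|\lesssim\eta^{-2}$, it differs from the zone average by $O(\eta^{-3}/L)=O(1)$. So
$$
\mathbb E\,n_x(\eta)=[1+O(W^2M)]\,n_0(\eta)+O(1).
$$
By Eq. (12), a large $C_1$ makes both $n_0$ and $\mathbb En_x$ at most $M/16$. As $W^2M^2\le1$, the second part of Eq. (13) follows.

*Step 3: concentration.* For two potentials $v,v'\in\mathcal G$, the resolvent identity and the Cauchy–Schwarz inequality give
$$
\|G'e_x-Ge_x\|\le\sum_y|v_y-v'_y|\,|G_{yx}|\,\|G'e_y\|\le4M\|v-v'\| .
$$
By Markov's inequality, $\mathcal S=\mathcal G\cap\{n_x\le M/4\}$ has probability at least $1/2$. Any point of $\mathcal G$ with $n_x>M$ lies at distance at least $1/(8\sqrt M)$ from $\mathcal S$. By Eq. (5), such points have probability at most
$$
e^{-\pi/(64W^2M)}\le e^{-\pi J/(64C_1c_0^2)}\le\eta_*^{18}
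$$
for small $c_0$. Summing over the $2\eta_*^{-9}$ sites and adding $\mathbb P(\mathcal G^c)$ completes the induction.

*Step 4: transfer to the half-space.* Let $\eta$ now be the window in Eq. (11), and put $\eta_0=\eta+z^{-1}+\eta_*$. We may assume $\eta_0\le1/32$. Choose $\xi=2^{-j}\in[8\eta_0,16\eta_0)$ and the odd integer $N=1+1/\xi$. Let $\Gamma\ge1$ bound $\|H\|$ for all $W\le1$. With $T_N$ the Chebyshev polynomial, set
$$
f(E)=\left[\frac{\Gamma\,T_N(E/\Gamma)}{NE}\right]^2 .
$$
From $|T_N(\sin\vartheta)|=|\sin N\vartheta|$ we get $f\ge4/\pi^2$ on $[-\eta,\eta]$. On $[-\Gamma,\Gamma]$ we get
$$
f(E)^2\lesssim\min(1,\xi^4/E^4)\lesssim\xi^2\left[\frac1{E^2+\xi^2}-\frac1{E^2+4\xi^2}\right].
$$
The polynomial $f$ has degree $2/\xi$, which is less than $z$ and less than $L/4$. So $\|f(H)e_x\|$ has the same distribution in the half-space, in the bulk, and on the torus at $\mathbf q=0$. By Eqs. (12) and (13),
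$$
\mu_{z,\alpha}([-\eta,\eta])\lesssim\xi^2\,\mathbb E\,[n_x(\xi)-n_x(2\xi)]\lesssim\xi^2 .
$$
Since $\eta_*\le2^{1-c_0/W}$, this is Eq. (11). ∎

#### 2. Localization properties

We now find the profile itself. The energy window must be wide enough to hold the deep drumhead states, yet narrow enough to exclude the bulk background.

**Theorem 3.** *If $0<W\le1$ and $W^2\ell(W)\le\eta\le1/z$, then*
$$
\Big|\,z\,\mu_{z,1}([-\eta,\eta])^{1/2}-\mathcal A^{1/2}\Big|\lesssim\frac{1+W/\eta}{\sqrt z}+z\eta\sqrt{\ell(\eta)} .\tag{14}
$$
*In particular, for $\eta=1/(z\ln z)$,*
$$
\mu_{z,1}([-\eta,\eta])=\frac{\mathcal A}{z^2}\,[1+o(1)]\quad\text{as }z\to\infty\text{ with }W\sqrt z\,\ln z\to0 .\tag{15}
$$

The window in Eq. (15) can be far narrower than $W$, so a bound on $\|V\|$ alone is not enough.

*Proof.* Let $x$ lie in layer $z$ and sublattice 1. Put $\psi=Pe_x$ and $\Pi_\eta=1(|H|\le\eta)$. We show that $\Pi_\eta e_x$ is close to $\psi$.

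For a deterministic vector $f$, define $Y_f=(H_0-iW)^{-1}Vf$. Then
$$
Vf=(H-iW-V)\,Y_f,\qquad\|Y_f\|_{\rm av}^2\lesssim\sum_y|f(y)|^2P_{yy}+W^2\ell(W)\|f\|^2,\tag{16}
$$
where the bound follows from Eqs. (3) and (10).

Since $H\psi=V\psi$, we have $H(\psi-Y_\psi)=-(iW+V)Y_\psi$. Therefore $\|(1-\Pi_\eta)\psi\|\le(1+2W/\eta)\|Y_\psi\|$. By Eqs. (8) and (9),
$$
\sum_y|\psi(y)|^2P_{yy}=\sum_{z'}p(z')\,s(z',z)\lesssim z^{-3}.\tag{17}
$$
So, for every $\eta>0$,
$$
\|(1-\Pi_\eta)\psi\|_{\rm av}\lesssim(1+W/\eta)\left[z^{-3/2}+W\sqrt{\ell(W)}\,z^{-1}\right].\tag{18}
$$

For the part outside the flat band, split any vector as
$$
Qf=f_<+H_0f_>,\qquad f_<=1(0<|H_0|\le\eta)f,\qquad f_>=H_0^{-1}1(|H_0|>\eta)f .\tag{19}
$$
For $f=e_x$, the Lemma gives $\|f_<\|\lesssim\eta$ and $\|f_>\|^2\lesssim\ell(\eta)$. Writing $H_0=H-V$ and using Eq. (16),
$$
\|\Pi_\eta Qe_x\|\le\|f_<\|+\eta\|f_>\|+(\eta+2W)\|Y_{f_>}\| .
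$$
An odd function of $H_0$ exchanges the sublattices. Thus $f_>$ lives on sublattice 2, where $P_{yy}=0$, and $\|Y_{f_>}\|_{\rm av}^2\lesssim W^2\ell(W)\ell(\eta)$. Whenever $\eta\ge W^2\ell(W)$, we obtain
$$
\|\Pi_\eta Qe_x\|_{\rm av}\lesssim\eta\sqrt{\ell(\eta)} .\tag{20}
$$

Finally, $\Pi_\eta e_x-\psi=\Pi_\eta Qe_x-(1-\Pi_\eta)\psi$, and the hypotheses imply $W\sqrt{\ell(W)}\le z^{-1/2}$. Equations (8), (18) and (20) give Eq. (14). In the limit of Eq. (15) the hypotheses eventually hold, and the right side of Eq. (14) is $O\big(W\sqrt z\ln z+(\ln z)^{-1/2}\big)$. ∎

States that disorder has moved to energies of order $W$ decay faster.

**Theorem 4.** *Fix any sufficiently small $\delta>0$, and let $I=\{E:\delta W<|E|\le W/\delta\}$. For all $z\ge1$ and $0<W\le1$, with constants that also depend on $\delta$,*
$$
c\,z^{-3/2}-CW\sqrt{\ell(W)}\ \le\ \mu_{z,1}(I)^{1/2}\ \le\ C\,z^{-3/2}+CW\sqrt{\ell(W)} .
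$$
*Hence $\mu_{z,1}(I)\asymp z^{-3}$ for $z\ll[W^2\ell(W)]^{-1/3}$.*

*Proof.* Let $\Pi'=1_I(H)$. Equation (20) at $\eta=W/\delta$ gives $\|\Pi'Qe_x\|_{\rm av}\lesssim W\sqrt{\ell(W)}$, so it suffices to estimate $\Pi'\psi$. The upper bound is Eq. (18) at $\eta=\delta W$.

For the lower bound, define $\chi_1=PV\psi$ and $\chi_2=PV\chi_1$. Equations (3) and (17) give $\|\chi_1\|_{\rm av}\lesssim Wz^{-3/2}$. Next,
$$
\chi_2=\sum_{y,y'}v_yv_{y'}\,P_{yy'}\,\psi(y')\,Pe_y .
$$
The variables $v_y^2-W^2/12$ are mutually orthogonal and have variance $W^4/180$. They are also orthogonal to constants and to all products of two distinct potentials. Bessel's inequality and Eq. (9) give
$$
\|\chi_2\|_{\rm av}^2\ge\frac{W^4}{180}\sum_yP_{yy}^3|\psi(y)|^2\ge\frac{W^4}{180}\,p(1)^3s(1,z)\gtrsim W^4z^{-3}.
$$
The constants in these two estimates do not depend on $\delta$.

Both $\chi_i$ are zero modes of $H_0$, so $\|H\chi_i\|\le W\|\chi_i\|/2$. Splitting $\chi_1$ with $\Pi_{\delta W}$ gives
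$$
\|\chi_2\|^2=\langle\chi_2,H\chi_1\rangle\le\delta W\|\chi_2\|\|\chi_1\|+\tfrac12W\|\chi_2\|\,\|(1-\Pi_{\delta W})\chi_1\| .
$$
Also $\|(1-\Pi_{W/\delta})\chi_1\|\le\delta\|\chi_1\|/2$. For small $\delta$ it follows that
$$
\|\Pi'\chi_1\|_{\rm av}\ge\frac2W\|\chi_2\|_{\rm av}-\frac{5\delta}2\|\chi_1\|_{\rm av}\gtrsim Wz^{-3/2}.
$$

Now apply Eq. (19) to $f=V\psi$ with $\eta=W/\delta$. By Eqs. (3) and (10),
$$
\|\Pi'QV\psi\|_{\rm av}\le\|f_<\|_{\rm av}+(\eta+W)\|f_>\|_{\rm av}\lesssim W^2\sqrt{\ell(W)} .
$$
Since $H\psi=\chi_1+QV\psi$ and $\|\Pi'\psi\|\ge(\delta/W)\|\Pi'H\psi\|$, the lower bound follows. ∎

It remains to locate the end of the algebraic regime. Let $C_*$ be 18 times the constant in Eq. (11). Define $z_*$ as the first depth at which
$$
\sum_\alpha\mu_{z,\alpha}([-1/z,1/z])>C_*/z^2 .
$$
Theorem 2 gives $z_*\ge e^{c/W}$. For $W\le1$ and $z\ge C/W$, Theorem 1 provides a layer between $z$ and $2z$ whose weight in $|E|\le1/(2z)$ is at least $e^{-CW^{-5/2}}/z$. This exceeds $C_*/z^2$ once $z>C_*e^{CW^{-5/2}}$, which proves Eq. (1).

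## IV. Discussion

Our results confirm the algebraic decay proposed in Ref. [3] and fix its exponents, which have a simple interpretation. Near the nodal line the decay constants $\kappa$ are uniformly distributed, and each state contributes $2\kappa e^{-2\kappa z}$. Their sum gives $z^{-2}$. To acquire an energy of order $W$, a state must scatter near the surface. This costs another factor of $\kappa$ and gives $z^{-3}$.

The hoppings enter the inverse-square law only through its amplitude. If the clean bulk DOS per cell is $\rho'|E|$ at low energy, then $\mathcal A=t_2^2\rho'/2$. Theorem 4 at $z=1$ also quantifies the broadening seen in Ref. [3]: at weak disorder, a finite fraction of the flat band moves to energies proportional to $W$.

The role assigned to $W_c$ must be revised. By Theorem 1, there is no range of disorder in which the zero-energy bulk DOS vanishes or the zero-energy layer DOS is summable over depth. By Theorem 2, the weak-disorder system nevertheless obeys semimetallic upper bounds over exponentially large scales. This offers an explanation for the apparent threshold in finite samples.

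Some questions remain open.

- Our statements concern averaged spectral weights. They do not describe a single eigenstate of a small sample, such as the one fitted with $\nu\approx1.8$, and they do not decide whether the deep zero-energy states conduct.
- Between depths $(W\ln W)^{-2}$ and $e^{c/W}$ we have proved only the upper bound.
- The Born approximation suggests $\ln z_*\asymp W^{-2}$. This lies within Eq. (1), but we have not proved it. The analogous range has been reached by diagrammatic methods for a different marginal problem, the four-dimensional continuum Anderson model [11].
- We have not optimized the constants, so Theorems 2–4 make no quantitative prediction near $W=2.6$.

Nodal point Weyl semimetals offer a useful comparison. There, rare regions of unbounded disorder produce a zero-energy DOS [12], and the power-law tails of Fermi arcs are attributed to hybridization with rare states [13]. In the nodal loop, both power laws come from the edge of the flat band, and the DOS is positive even for bounded disorder.

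Drumhead states have been observed by photoemission and quasiparticle interference [14]. In real materials the band disperses, and it would be useful to learn how the two exponents emerge once the disorder broadening exceeds that dispersion.
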